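\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\cS{{\mathcal S}}
\def\n#1{{\left\|{#1}\right\|}}
\def\jp#1{{\left\langle{#1}\right\rangle}}
\def\supp{\operatorname{supp}}

\title{A characterisation of structural resolvent estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find a necessary and sufficient condition on a symbol for the
structural resolvent estimate of Ruzhansky and Sugimoto to hold.
It applies to every homogeneous operator of real principal type, without
ellipticity or curvature, and to the whole range $0<l<(n-1)/2$ of the
weight parameter. This range is optimal for symbols which do not decay
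at infinity. At the critical weight $l=0$, the resolvent estimate and the
smoothing estimate are both shown to be equivalent to a square
integrability condition along the classical orbits.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$. We study the resolvent $R(z)=(L-z)^{-1}$ of an operator
$L=a(D)$ on $\R^n$, where $a\in C^\infty(\R^n\setminus0)$ is real valued and
\begin{equation}\label{a}
a(\mu\xi)=\mu^ma(\xi),\qquad \nabla a(\xi)\ne0\qquad(\mu>0,\ \xi\ne0)
\end{equation}
for some $m>0$. The basic example is $L=-\Delta$. We write
$\n{v}_\kappa=\n{\jp{x}^\kappa v}_{L^2}$ for the norm of the weighted space
$L^2_\kappa$, where $\jp{x}=(1+|x|^2)^{1/2}$. The boundary values
$R(\lambda\pm i0)$ are provided by the limiting absorption principle of
Agmon \cite{A} and Agmon and H\"ormander \cite{AH}. For $m>1$ they satisfy
\[
\sup_{\lambda\in\R}\n{|D|^{m-1}R(\lambda\pm i0)v}_{-\kappa}
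\le C\n{v}_\kappa\qquad(\kappa>1/2),
\]
see Chihara \cite{Ch1}, \cite{Ch2}.

Better weights become possible when $|D|^{m-1}$ is replaced by an operator
whose symbol is small on the classical orbits issuing from the origin. We set
\[
\Gamma^\pm=\{(r\nabla a(\xi),\xi):\pm r>0,\ \xi\ne0\},\qquad
\nu(\xi)=\nabla a(\xi)/|\nabla a(\xi)|,
\]
and define $\Gamma$ in the same way with $r\in\R$. The notation
$\sigma\sim|\xi|^\theta$ means that $\sigma(x,\xi)$ is smooth for $\xi\neq0$,
is positively homogeneous of degree $\theta$ in $\xi$, and satisfies
\[
|\partial_x^\alpha\partial_\xi^\gamma\sigma(x,\xi)|
\le C_{\alpha\gamma}\jp{x}^{-|\alpha|}|\xi|^{\theta-|\gamma|}.
\]
For $\sigma\sim|\xi|^\theta$ and $\tau\sim|\xi|^{m-1-\theta}$, the estimate in
question is
\begin{equation}\label{E}
\sup_{\lambda\in\R}
\n{\sigma(X,D)R(\lambda+i0)\tau(X,D)^*v}_{l-1/2}\le C\n{v}_{l+1/2}.
\end{equation}
We call $\sigma$ \emph{$l$-admissible} if \eqref{E} holds for every such
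$\tau$, with a constant depending on $\tau$. Results for $R(\lambda-i0)$
follow by changing $a$ to $-a$, which exchanges $\Gamma^+$ and $\Gamma^-$.

Ruzhansky and Sugimoto \cite[Theorems 1.1 and 3.1]{RS2} treated the case
where $m=2$, $a>0$, and the surface $\{a=1\}$ has non-vanishing Gaussian
curvature. They proved that a symbol vanishing on $\Gamma$ is
$l$-admissible for $0<l<\min\{1,(n-1)/2\}$. If $\tau$ vanishes on $\Gamma$ as
well, they obtained \eqref{E} for $|l|<\min\{1,(n-1)/2\}$.

In this paper we prove the following, assuming only \eqref{a}:
\begin{itemize}
\item
For every $0<l<(n-1)/2$, admissibility is equivalent to an explicit
condition on the derivatives of $\sigma$ along $\Gamma^+$
(Section \ref{S3}).
\item
Outside this range, every admissible symbol tends to zero as $|x|\to\infty$.
For symbols which merely vanish on $\Gamma$, the bound $l<1$ is optimal
(Section \ref{S4}).
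\item
The symbols for which the critical smoothing estimate holds can also be
characterised (Section \ref{S5}).
\end{itemize}

The main result is Theorem \ref{main}. It rests on an estimate for a model
operator, proved in Section \ref{S2}. We state two special cases here. In the
range of \cite{RS2}, only the values of $\sigma$ on $\Gamma^+$ matter:

\begin{thm}\label{small}
Let $0<l<\min\{1,(n-1)/2\}$. A symbol $\sigma\sim|\xi|^\theta$ is
$l$-admissible if and only if
\begin{equation}\label{ray}
\sup_{|\xi|=1}\int_1^\infty r^{2l-1}|\sigma(r\nu(\xi),\xi)|^2\,dr<\infty.
\end{equation}
\end{thm}

For $l\ge1$ derivatives of $\sigma$ enter, and the order of vanishing alone
does not decide the question. For the Laplacian the answer is as follows.

\begin{thm}\label{quad}
Let $a$ be a non-degenerate real quadratic form, and let $l\in\R$. Suppose that
$\sigma\sim|\xi|^\theta$ is homogeneous of degree $0$ in $x$ for $|x|\ge1$, and
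is not identically zero there. Then $\sigma$ is $l$-admissible if and only if
$0<l<(n-1)/2$ and
\begin{equation}\label{jets}
\partial_x^\beta a(D_x)^j\sigma=0\quad\text{on }\Gamma^+\cap\{|x|>1\}
\quad\text{whenever }j+|\beta|\le l.
\end{equation}
\end{thm}

For example, let $L=-\Delta$, $n\ge5$, and
$\omega_{ij}=(x_i\xi_j-x_j\xi_i)/|x|$ for $|x|\geq1$. Then
$\omega_{12}\omega_{34}$ is $l$-admissible for $0<l<2$, whereas
$\omega_{12}^2$ is $l$-admissible only for $0<l<1$.

At the critical weight we obtain the next result. Here and below, $\cS_0$ is the
space of functions $\varphi$ with $\widehat\varphi\in C_0^\infty(\R^n\setminus0)$.

\begin{thm}\label{crit}
Let $\sigma\sim|\xi|^{(m-1)/2}$. The following are equivalent:
\begin{itemize}
\item[(a)] $\displaystyle\sup_{|\xi|=1}\int_\R|\sigma(r\nu(\xi),\xi)|^2
\jp{r}^{-1}dr<\infty$.
\item[(b)] Estimate \eqref{E} holds with $l=0$ and $\tau=\sigma$.
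\item[(c)] $\n{\jp{x}^{-1/2}\sigma(X,D)e^{-isL}\varphi}_{L^2(\R_s\times\R^n_x)}
\le C\n{\varphi}_{L^2}$ for all $\varphi\in\cS_0$.
\end{itemize}
\end{thm}

Under the curvature assumption and the condition $\sigma=0$ on $\Gamma$,
estimate (c) is \cite[Theorem 5.1]{RS2}. Its version for symbols homogeneous
in $x$ was proved earlier in \cite{RS1}, where the sharpness of the vanishing
condition is also discussed. The related critical trace theorems of \cite{RS4}
assume curvature too.

Several other results are close to ours. Agmon and H\"ormander \cite{AH}
expressed the radiation condition, at a fixed energy and without curvature,
through symbols vanishing on outgoing normals. Isozaki and Kitada \cite{IK}
obtained improved weights for symbols supported away from the outgoing
direction. Herbst and Skibsted \cite{HS} treated the particular symbol
$\xi-|\xi|x/|x|$, which vanishes on $\Gamma^+$, with a small loss in the weights;
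see \cite[Section 4]{RS2}. For sharp radiation conditions see Barcel\'o, Vega
and Zubeldia \cite{BVZ}, and for a Lagrangian approach near zero energy see
Vasy \cite{V}. Most of these works allow potentials or metric perturbations,
which we do not. They prove estimates for given operators, while our aim is to
find all the symbols for which \eqref{E} holds.

The proof in \cite{RS2} uses angular derivatives commuting with $L$, and their
construction needs the curvature. We flatten each energy surface locally
instead, as in \cite{AH} and in the method of canonical transforms of
\cite{RS3}. The new step is a two-sided comparison of the left hand side of
\eqref{E} with a differential operator on that surface. We do not classify
individual pairs $(\sigma,\tau)$, nor decaying symbols when $l\ge(n-1)/2$, and we
do not pursue the nonlinear applications of \cite{RS2}.

\section{A resolvent estimate for a model operator}\label{S2}

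We put $d=n-1$ and write $x=(y,t)$, $\xi=(\eta,\xi_n)$ with $y,\eta\in\R^d$. In
any dimension, $\rho$ denotes a smooth radial function which equals $1$ on the
unit ball and vanishes outside the ball of radius $2$.

In this section $l>0$ is arbitrary, $h\in C^\infty(\R^d)$ is real valued,
$\sigma\in C^\infty(\R^{2n})$, and
\begin{equation}\label{hyp}
|\partial^\gamma h|\le C_\gamma\quad(|\gamma|\ge1),\qquad
|\partial_x^\alpha\partial_\xi^\gamma\sigma|\le C_{\alpha\gamma}\jp{x}^{-|\alpha|}.
\end{equation}
All constants depend only on $n$, $l$ and the bounds in \eqref{hyp}. The model
resolvent is $S=(D_t-h(D_y)-i0)^{-1}$. We set
\[
H(\eta,\eta')=\int_0^1\nabla h(\eta+\vartheta(\eta'-\eta))\,d\vartheta.
\]
For $t\ge1$ and $k=0,1,\dots$, we define a differential operator $P_k(t)$ by
\begin{equation}\label{P}
\begin{aligned}
P_k(t)G(\eta)
&=\sum_{|\alpha|=k}\frac{i^k}{\alpha!}\,\partial_{\eta'}^\alpha
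\Big[(\partial_y^\alpha\sigma)\big(-tH(\eta,\eta'),t;\eta',h(\eta')\big)
G(\eta')\Big]_{\eta'=\eta}\\
&=\sum_{|\beta|\le k}p_{k\beta}(t,\eta)\,\partial^\beta G(\eta).
\end{aligned}
\end{equation}
By \eqref{hyp} we have $|p_{k\beta}|\le Ct^{-k}$. For measurable $E\subset\R^d$ we use
the notation
\begin{gather*}
P=\sum_{0\le k\le l}P_k,\qquad
M_{k\beta}(\eta)=\int_1^\infty t^{2l-1}|p_{k\beta}(t,\eta)|^2\,dt,\\
[F]_E=\Big(\int_1^\infty t^{2l-1}\n{F(t,\cdot)}_{L^2(E)}^2\,dt\Big)^{1/2},
\qquad [F]=[F]_{\R^d}.
\end{gather*}
Finally, we put $\Lambda_E=\sum_{|\beta|=l}\n{M_{l\beta}}_{L^\infty(E)}^{1/2}$
if $l$ is an integer, and $\Lambda_E=0$ otherwise.

\begin{prop}\label{model}
Let $v\in\cS(\R^n)$ and $G(\eta)=\widehat v(\eta,h(\eta))$. Then
$\n{G}_{H^l}\le C\n{v}_{l+1/2}$, and
\begin{align}
\n{\sigma(X,D)Sv}_{l-1/2}&\le C[PG]+C(1+\Lambda_{\R^d})\n{v}_{l+1/2},
\label{upper}\\
[PG]_E&\le C\n{\sigma(X,D)Sv}_{l-1/2}+C\n{v}_{l+1/2}\label{lower}\\
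&\qquad+C\min\{\Lambda_E\n{G}_{H^l},\n{G}_{H^{l+1}}\}.\notag
\end{align}
Every $G\in\cS(\R^d)$ arises from some $v\in\cS(\R^n)$ with
$\n{v}_{l+1/2}\le C\n{G}_{H^l}$.
\end{prop}

For the proof we need the theorem of Calder\'on and Vaillancourt \cite{CV}:

\begin{lem}\label{CV}
If all derivatives of $c(y,\eta,\eta')$ are bounded, then
\[
U\mapsto(2\pi)^{-d}\iint e^{iy\cdot(\eta'-\eta)}c(y,\eta,\eta')U(\eta')\,d\eta'dy
\]
is bounded on every Sobolev space $H^\kappa$, with norm controlled by finitely
many of these bounds. In particular, a pseudo-differential operator whose symbol
has all derivatives bounded is bounded on every $L^2_\kappa$.
\end{lem}

(The case $\kappa=0$ is in \cite{CV}. The others follow by differentiation,
duality and interpolation.)

We now prove Proposition \ref{model}. Put $b(x,\eta)=\sigma(x,\eta,h(\eta))$.
Then $\sigma-b=(\xi_n-h(\eta))\sigma'$, where $\sigma'$ satisfies \eqref{hyp}. Hence
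$\sigma(X,D)S=b(X,D_y)S+\sigma'(X,D)$. By Lemma \ref{CV} we may replace
$\sigma(X,D)$ by $b(X,D_y)$.

The operator $W=e^{ith(D_y)}$ acts on Fourier transforms by the substitution
$\xi_n\mapsto\xi_n-h(\eta)$. By the chain rule, duality and interpolation, $W$ and
$W^{-1}$ are bounded on every $L^2_\kappa(\R^n)$. We have
\begin{equation}\label{WJW}
S=iWJW^{-1},\qquad Jf(y,t)=\int_{-\infty}^tf(y,t')\,dt'.
\end{equation}
Set $f=W^{-1}v$ and $g(y)=\int_\R f(y,t)\,dt$, so that $\widehat g=G$. The
Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\int_\R|f(y,t)|\,dt\le C\jp{y}^{-l}
\Big(\int_\R\jp{x}^{2l+1}|f(y,t)|^2dt\Big)^{1/2},
\end{equation}
and so $\n{G}_{H^l}\le C\n{v}_{l+1/2}$. For the last assertion of the proposition,
take $f=\jp{y}^{-1}\phi(t/\jp{y})g(y)$, where $\phi\in C_0^\infty(\R)$ has integral $1$.

Next we isolate the outgoing part of $Jf$. Let $u_0(y,t)=\rho(y/t)g(y)$ for
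$t\ge1$, and $u_0=0$ for $t<1$. We claim that
\begin{equation}\label{out}
\n{Jf-u_0}_{l-1/2}\le C\n{f}_{l+1/2}.
\end{equation}
In the region $|t|\le\jp{y}$ this follows from \eqref{CS}. For $t>\jp{y}$ we have
$Jf-u_0=-\int_t^\infty f\,dt'$ and $\jp{x}\approx t$, and we use Hardy's inequality
\[
\int_T^\infty t^{2l-1}\Big|\int_t^\infty f\,dt'\Big|^2dt
\le l^{-2}\int_T^\infty t^{2l+1}|f|^2\,dt.
\]
The region $t<-\jp{y}$ is treated in the same way. Thus it remains to compare
$[PG]$ with the $L^2_{l-1/2}$ norm of $w=W^{-1}b(X,D_y)Wu_0$. Note that $w$ vanishes
for $t<1$.

For $t\ge1$ let $U_t$ and $V_t$ be the Fourier transforms in $y$ of $u_0$ and $w$.
We use $h(\eta')-h(\eta)=(\eta'-\eta)\cdot H(\eta,\eta')$ and translate $y$ by $tH$
(Kuranishi's device). This gives
\[
V_t(\eta)=(2\pi)^{-d}\iint e^{iy\cdot(\eta'-\eta)}
b\big(y-tH(\eta,\eta'),t,\eta'\big)U_t(\eta')\,d\eta'dy.
\]
The amplitude $c_t$ in this integral satisfies
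$|\partial_y^\alpha\partial_{\eta,\eta'}^\gamma c_t|\le C_{\alpha\gamma}t^{-|\alpha|}$.
Let $N$ be the least integer greater than $l$. We expand $c_t$ at $y=0$ by Taylor's
formula with remainder of order $N$, and turn each $y^\alpha$ into
$(i\partial_{\eta'})^\alpha$ by integration by parts. The terms with $|\alpha|<N$
give $P(t)U_t$. Hence Lemma \ref{CV} yields
\begin{equation}\label{taylor}
\n{V_t-P(t)U_t}_{L^2}\le Ct^{-N}\n{U_t}_{H^N},\qquad
\n{V_t}_{H^N}\le C\n{U_t}_{H^N}.
\end{equation}
Since $N>l$, we also have
\begin{equation}\label{err}
\begin{aligned}
\int_1^\infty t^{2l-1-2N}\n{U_t}_{H^N}^2dt
&\le C\int\jp{y}^{2N}|g(y)|^2\int_{\max\{1,|y|/2\}}^\infty t^{2l-1-2N}\,dt\,dy\\
&\le C\n{G}_{H^l}^2.
\end{aligned}
\end{equation}
The weights $\jp{x}^{l-1/2}$ and $t^{l-1/2}$ are comparable for $|y|\le t$. For
$|y|>t$ both are at most $Ct^{l-1/2}(|y|/t)^N$. Therefore \eqref{taylor} and
\eqref{err} show that
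\[
\n{w}_{l-1/2}\le C[PU]+C\n{G}_{H^l},\qquad
[PU]\le C\n{w}_{l-1/2}+C\n{G}_{H^l}.
\]

It remains to replace $U_t$ by $G$. Since $|p_{k\beta}|\le Ct^{-|\beta|}$,
\[
[p_{k\beta}\partial^\beta(G-U)]^2
\le C\int_{|y|\ge1}|y|^{2|\beta|}|g(y)|^2\int_1^{|y|}t^{2l-1-2|\beta|}\,dt\,dy.
\]
This is at most $C\n{G}_{H^l}^2$ if $|\beta|<l$, and at most $C\n{G}_{H^{l+1}}^2$ if
$|\beta|=l$. In the latter case we have a second bound. As $U_t$ is the convolution
of $G$ with an approximate identity, $|\partial^\beta(G-U_t)|$ is dominated,
uniformly in $t$, by the Hardy--Littlewood maximal function of $\partial^\beta G$.
Integrating first in $t$, we obtain
\[
[p_{l\beta}\partial^\beta(G-U)]_E\le C\Lambda_E\n{G}_{H^l}.
\]
This proves \eqref{upper} and \eqref{lower}, and hence Proposition \ref{model}.

\medskip
We end this section by relating bounds for $P_k$ to the size of its coefficients.
Results of this kind are classical in the theory of trace inequalities; see
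Maz'ya \cite{M}. We write
$\n{G}_{\kappa,\mu}=\n{\jp{D/\mu}^\kappa G}_{L^2}$.

\begin{lem}\label{carl}
Let $0\le k\le l$ and $\kappa\ge0$, and consider the conditions
\begin{align}
&[P_kG]_E\le C_1\mu^k\n{G}_{\kappa,\mu}\qquad(\mu\ge1,\ G\in\cS(\R^d)),\label{mult}\\
&\int_{B\cap E}M_{k\beta}\,d\eta\le C_2^2\,r^{d-2(k-|\beta|)}\qquad(|\beta|\le k),
\label{ball}
\end{align}
where $B$ runs over all balls of radius $r\le1$. Then \eqref{mult} implies
\eqref{ball} with $C_2=CC_1$. If $\kappa>k$, then \eqref{ball} implies \eqref{mult}
with $C_1=CC_2$.
\end{lem}

\begin{proof}
Let $B$ have centre $\eta_0$. We apply \eqref{mult} with $\mu=1/r$ and
$G=z^\beta\rho(z)$, where $z=(\eta-\eta_0)/r$. The right hand side is at most
$CC_1r^{d/2-k}$. On $B$, the function $P_kG$ is $\beta!\,r^{-|\beta|}p_{k\beta}$ plus
bounded multiples of $r^{-|\gamma|}p_{k\gamma}$ with $|\gamma|<|\beta|$. So
\eqref{ball} follows by induction on $|\beta|$.

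Conversely, let $F$ have Fourier support in $\{|y|\le2T\}$, where $T\ge1$, and tile
$\R^d$ by cubes $I$ of diameter $1/T$. Writing $F$ as its convolution with a
Schwartz function at scale $1/T$, we get
\[
\sum_I\sup_I|\partial^\beta F|^2\le CT^{d+2|\beta|}\n{F}_{L^2}^2.
\]
Thus \eqref{ball} gives $[P_kF]_E\le CC_2T^k\n{F}_{L^2}$. We apply this to the dyadic
pieces of $G$ with $T=2^j\mu$, $j\ge0$. Their norms are at most
$C2^{-j\kappa}\n{G}_{\kappa,\mu}$, and the sum converges because $\kappa>k$.
\end{proof}

\section{Uniform resolvent estimates}\label{S3}

Powers of $|D|$ can be moved from $\sigma$ and $\tau$ to the resolvent. Unless
stated otherwise, we therefore normalise $\sigma,\tau\sim|\xi|^0$ from now on, and
consider
\[
\sigma(X,D)K_\lambda\tau(X,D)^*,\qquad K_\lambda=|D|^{m-1}R(\lambda+i0).
\]
This operator is well defined from $\cS$ to $\cS'$. Indeed, for
$F\in C_0^\infty(\R^n\setminus0)$ and $\operatorname{Im}z>0$ we have
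\begin{equation}\label{time}
\int\frac{F(\xi)}{a(\xi)-z}\,d\xi=i\int_0^\infty\!\!\int e^{is(z-a(\xi))}F(\xi)\,d\xi\,ds.
\end{equation}
The inner integral decays rapidly in $s$ because $\nabla a\neq0$. So \eqref{time} is
bounded and continuous up to the real axis. By scaling, if $v,w\in\cS$, the
frequencies $|\xi|\approx\mu$ contribute $O(\mu^{n-1}\jp{\mu}^{-n})$ to
$(|D|^{m-1}R(z)\tau(X,D)^*v,\sigma(X,D)^*w)$, uniformly in $z$. These bounds are
summable over dyadic $\mu$.

By a \emph{patch} we mean a closed ball $Q\subset\R^n\setminus0$, together with
orthonormal coordinates and a smooth real function $\tilde a$ on $\R^n$, such that
$\tilde a=a$ near $Q$, $\partial_n\tilde a\ge c>0$, and $\tilde a$ is affine outside
a compact set. Every small ball around a point $\xi_0\ne0$ is a patch. To see this,
take the $n$th axis along $\nabla a(\xi_0)$, and glue $a$ to its first order Taylor
polynomial by means of $\rho((\xi-\xi_0)/\delta)$ with $\delta$ small.

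For every $\lambda\in\R$ the set $\{\tilde a=\lambda\}$ is the graph
$\xi_n=h_\lambda(\eta)$ of a function on $\R^d$, and $h_\lambda$ satisfies
\eqref{hyp} uniformly in $\lambda$. We put
\[
\Omega_\lambda=\{\eta:(\eta,h_\lambda(\eta))\in Q\}.
\]
On $\Omega_\lambda$ we define $P_k$, $p_{k\beta}$ and $M_{k\beta}$ as in
Section \ref{S2}, with $h=h_\lambda$. They do not depend on the extension $\tilde a$.
Since $(-\nabla h_\lambda,1)=\nabla a/\partial_na$, each $p_{k\beta}$ is a linear
combination of derivatives of $\sigma$ at a point of $\Gamma^+$.

We fix any finite family of patches whose interiors cover $\{1\le|\xi|\le2\}$.

\begin{thm}\label{main}
Let $0<l<(n-1)/2$. A symbol $\sigma\sim|\xi|^0$ is $l$-admissible if and only if
the following hold in every patch of the family, with $C$ independent of
$\lambda\in\R$.
\begin{itemize}
\item[(i)] For all integers $0\le k<l$, all $|\beta|\le k$, and all balls
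$B\subset\R^{n-1}$ of radius $r\le1$,
\[
\int_{B\cap\Omega_\lambda}\int_1^\infty t^{2l-1}|p_{k\beta}(t,\eta)|^2\,dt\,d\eta
\le Cr^{n-1-2(k-|\beta|)}.
\]
\item[(ii)] If $l$ is an integer, then also
\[
\int_1^\infty t^{2l-1}\n{P_l(t)G}_{L^2(\Omega_\lambda)}^2\,dt\le C\n{G}_{H^l}^2
\qquad(G\in\cS(\R^{n-1})).
\]
\end{itemize}
\end{thm}

In particular, the conditions do not depend on the family. Condition (ii) implies
the bound in (i) for $k=l$, by Lemma \ref{carl}. Proposition \ref{integer} below
shows that it cannot be replaced by that bound.

We now prove Theorem \ref{main}. Fix a patch and $\lambda$, and write $h=h_\lambda$,
$\Omega=\Omega_\lambda$. We have
\[
\tilde a(\xi)-\lambda=q(\xi)(\xi_n-h(\eta)),
\]
where $q\ge c$ and all derivatives of $q$ are bounded uniformly in $\lambda$. Put
$e=|\xi|^{m-1}/q$ and $h^\mu(\eta)=\mu h(\eta/\mu)$, and let $S^\mu$ be the model
resolvent for $h^\mu$. If $\chi\in C_0^\infty(\R^n\setminus0)$ is supported where
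$a=\tilde a$, then
\begin{equation}\label{factor}
K_{\mu^m\lambda}\,\chi(D/\mu)=S^\mu\,(\chi e)(D/\mu).
\end{equation}
For $\mu\ge1$, the function $h^\mu$ and the symbol
$\sigma^\mu(x,\xi)=\sigma(x,\xi)\chi(\xi/\mu)$ satisfy \eqref{hyp} uniformly. Let
$P^\mu$ be the operator $P$ associated with them. Writing
$G^\mu=\mu^{-d/2}G(\cdot/\mu)$ and $\chi_\lambda(\eta)=\chi(\eta,h(\eta))$, we see from
\eqref{P} and the homogeneity of $\sigma$ that
\begin{equation}\label{scale}
P^\mu G^\mu=\Big(\sum_{k\le l}\mu^{-k}P_k(\chi_\lambda G)\Big)^\mu,\qquad
\n{G^\mu}_{H^\kappa}=\n{G}_{\kappa,\mu}.
\end{equation}
If $l$ is an integer and $|\beta|=l$, the coefficient of $\partial^\beta$ in $P^\mu$ is
$(\chi_\lambda p_{l\beta})(t,\eta/\mu)$.

\medskip
\emph{Necessity.} This part works for all $l>0$. Take $\chi=1$ near $Q$, and let
$G\in\cS(\R^d)$ and $\mu\geq1$. By Proposition \ref{model} there is $v$ with
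$\widehat v(\eta,h^\mu(\eta))=G^\mu(\eta)$ and $\n{v}_{l+1/2}\le C\n{G}_{l,\mu}$. By
\eqref{factor},
\[
\sigma^\mu(X,D)S^\mu v=\sigma(X,D)K_{\mu^m\lambda}\,(\chi/e)(D/\mu)v.
\]
Admissibility and Lemma \ref{CV} bound the $L^2_{l-1/2}$ norm of this function by
$C\n{G}_{l,\mu}$. Hence \eqref{lower} with $E=\mu\Omega$ gives
\[
\Big[\sum_{k\le l}\mu^{-k}P_kG\Big]_\Omega
\le C\n{G}_{l,\mu}+C\min\{\Lambda_\Omega\n{G}_{l,\mu},\n{G}_{l+1,\mu}\}.
\]
We apply this with $\mu,2\mu,\dots,N\mu$ in place of $\mu$, where $N$ is the number
of terms in the sum. Inverting the Vandermonde matrix $(j^{-k})$, we obtain the same
bound for each $\mu^{-k}[P_kG]_\Omega$.

In particular \eqref{mult} holds with $\kappa=l+1$. By Lemma \ref{carl},
\eqref{ball} holds for all $k\le l$, and this includes (i). If $l$ is an integer,
the case $k=|\beta|=l$ and Lebesgue's differentiation theorem give
$\Lambda_\Omega\le C$. We may then use the first entry of the minimum with $\mu=1$,
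which gives (ii).

\medskip
\emph{Sufficiency.} We put $\kappa=l+1/2<n/2$. We use the following weighted
multiplier theorem of Kurtz and Wheeden \cite[Theorem 3]{KW}, in the form recorded
in \cite[Section 3]{RS2}.

\begin{lem}\label{KW}
If $|\kappa|<n/2$, then
\[
\n{\phi(D)v}_\kappa\le C\max_{|\gamma|\le n}\sup_{\xi\ne0}
|\xi|^{|\gamma|}|\partial^\gamma\phi(\xi)|\,\n{v}_\kappa.
\]
\end{lem}

Expand $\tau=\sum_j\tau_j(x)Y_j(\xi/|\xi|)$ in spherical harmonics. The numbers
$\n{\tau_j}_{L^\infty}$ decrease rapidly, so Lemma \ref{KW} shows that
$\tau(X,D)^*$ is bounded on $L^2_\kappa$. Choose functions $\psi_Q\in C_0^\infty$,
supported in the interiors of the patches, such that
\[
\sum_Q\sum_{\mu\in2^\Z}\psi_Q(\xi/\mu)=1\qquad(\xi\ne0).
\]
By Lemma \ref{KW}, the finite partial sums of $\sum_\mu\psi_Q(D/\mu)$ are uniformly
bounded on $L^2_\kappa$. Applying the lemma with random signs, we also get
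\begin{equation}\label{LP}
\sum_\mu c_\mu^2\le C\n{v}_\kappa^2,\qquad
c_\mu=\n{v_\mu}_\kappa,\quad v_\mu=\psi_Q(D/\mu)v.
\end{equation}
It therefore suffices to prove, for one patch and for $v\in\cS_0$, that
\begin{equation}\label{goal}
\Big\|\sum_\mu\sigma(X,D)K_\lambda v_\mu\Big\|_{l-1/2}^2\le C\sum_\mu c_\mu^2.
\end{equation}

We first estimate single frequencies. By (i), (ii) and Lemma \ref{carl} we have
\begin{equation}\label{have}
[P_kG]_\Omega\le C\mu^k\n{G}_{l,\mu}\quad(k\le l,\ \mu\ge1),\qquad
\Lambda_\Omega\le C.
\end{equation}
Here, for $k=l$, we have used $\n{G}_{H^l}\le\mu^l\n{G}_{l,\mu}$. Now take $\chi$
supported in $Q$ and equal to $1$ near $\supp\psi_Q$. Let $\mu\ge1$, and let
$\widehat f$ be supported in $\mu\supp\psi_Q$. By \eqref{factor},
\[
\sigma(X,D)K_{\mu^m\lambda}f=\sigma^\mu(X,D)S^\mu(\chi e)(D/\mu)f.
\]
The trace which occurs in Proposition \ref{model} has the form $G^\mu$, where $G$ is
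supported in $\Omega$ and $\chi_\lambda G=G$. Thus \eqref{upper}, \eqref{scale} and
\eqref{have} give
\begin{equation}\label{high}
\sup_\lambda\n{\sigma(X,D)K_\lambda f}_{l-1/2}\le C\n{f}_\kappa.
\end{equation}

For $\mu<1$ we use the symbol
\[
\sigma_\mu(x,\xi)=(1-\rho(2x))\,\sigma(x/\mu,\xi)\chi(\xi),
\]
which satisfies \eqref{hyp} uniformly. The $k$th operator associated with it is
$G\mapsto\mu^{-k}P_k(t/\mu)(\chi_\lambda G)$. A change of variable gives
\[
[\mu^{-k}P_k(\cdot/\mu)G]_\Omega\le\mu^{l-k}[P_kG]_\Omega\le[P_kG]_\Omega.
\]
In the same way, the quantity $\Lambda_{\R^d}$ for $\sigma_\mu$ is at most
$C\Lambda_\Omega$. Hence, if $\widehat f$ is supported in $\supp\psi_Q$,
\begin{equation}\label{low}
\sup_\lambda\n{\sigma_\mu(X,D)K_\lambda f}_{l-1/2}\le C\n{f}_\kappa.
\end{equation}

It remains to sum over $\mu$. Put
\[
f_\mu(x)=\mu^{-\kappa-n/2}v_\mu(x/\mu),\qquad u_\mu=K_{\mu^{-m}\lambda}f_\mu.
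\]
Then $\n{|x|^\kappa f_\mu}_{L^2}\le c_\mu$, and $\widehat f_\mu$ is supported in $Q$.
Hardy's inequality $\||\xi|^{-\kappa}\widehat f\|_{L^2}\le C\||x|^\kappa f\|_{L^2}$,
valid for $\kappa<n/2$, gives $\n{f_\mu}_\kappa\le Cc_\mu$. From \eqref{factor},
\eqref{WJW} and $\kappa>1/2$ we get $\sup_t\n{u_\mu(\cdot,t)}_{L^2}\le Cc_\mu$. By
Bernstein's inequality, $\n{u_\mu}_{L^\infty}\le Cc_\mu$. Moreover,
\begin{gather*}
w_\mu(x):=\jp{x}^{l-1/2}\sigma(X,D)K_\lambda v_\mu(x)
=\mu^{n/2}\big(A_\mu(X,D)u_\mu\big)(\mu x),\\
A_\mu(x,\xi)=(\mu^2+|x|^2)^{(l-1/2)/2}\sigma(x/\mu,\xi)\chi(\xi).
\end{gather*}
Let $A'_\mu=A_\mu$ for $\mu\ge1$, and $A'_\mu=(1-\rho(2x))A_\mu$ for $\mu<1$.
Estimates \eqref{high} and \eqref{low} say that
\[
\n{A'_\mu(X,D)u_\mu}_{L^2}\le Cc_\mu.
\]
The function $(A_\mu-A'_\mu)(X,D)u_\mu$ is supported in $|x|\le1$, and is bounded by
$Cc_\mu|x|^{-1/2}$.

Let $\tilde\psi\in C_0^\infty(\R^n\setminus0)$ equal $1$ near $Q$. The symbol of
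$\tilde\psi(D)A'_\mu(X,D)$ is
\[
\int(\mathcal F^{-1}\tilde\psi)(z)\,e^{-iz\cdot\xi}A'_\mu(x-z,\xi)\,dz.
\]
We expand $A'_\mu(x-z,\xi)$ in $z$ with remainder of order $M\ge l+n$. The term of
order zero gives $A'_\mu$, and the other polynomial terms vanish. Uniformly in $\mu$,
\[
|\partial_x^\alpha\partial_\xi^\gamma A'_\mu|
\le C(1+\mu+|x|)^{l-1/2-M}\le C\jp{x}^{-n}\qquad(|\alpha|=M).
\]
So the symbol of $(1-\tilde\psi(D))A'_\mu(X,D)$ is supported in $\xi\in Q$, and it is
$O(\jp{x}^{-n})$ together with its $\xi$-derivatives. This operator therefore maps
$u_\mu$ to a function bounded by $Cc_\mu\jp{x}^{-n}$. Altogether,
$w_\mu=\tilde\psi(D/\mu)w'_\mu+w''_\mu$, where
\[
\n{w'_\mu}_{L^2}\le Cc_\mu,\qquad
|w''_\mu(x)|\le Cc_\mu\mu^{n/2}|\mu x|^{-1/2}\jp{\mu x}^{1/2-n}.
\]
The functions $\tilde\psi(D/\mu)w'_\mu$ have Fourier supports with bounded overlap. The
$L^2$ norm of $w''_\mu$ on $\{2^j\le|x|<2^{j+1}\}$, $j\in\Z$, is at most
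$Cc_\mu\min\{2^j\mu,(2^j\mu)^{-1}\}^{1/2}$. Plancherel's theorem and Young's inequality
for sequences now give \eqref{goal}. This completes the proof of Theorem \ref{main}.

\section{Explicit structure conditions and sharpness}\label{S4}

We begin with the range $l<1$.

\begin{proof}[Proof of Theorem \ref{small}]
Only $k=0$ occurs in Theorem \ref{main}, and
\[
p_{00}(t,\eta)=\sigma(t\nabla a(\xi)/\partial_na(\xi),\xi),\qquad
\xi=(\eta,h_\lambda(\eta)).
\]
Condition (i) says that $M_{00}\le C$ almost everywhere on each $\Omega_\lambda$. By
Fatou's lemma this bound then holds whenever $\xi$ is an interior point of $Q$. The
substitution $r=t|\nabla a|/\partial_na$ and homogeneity show that (i) is equivalent to
\eqref{ray}.
\end{proof}

Vanishing of higher order gives larger weights, for every $L$:

\begin{cor}\label{order}
Let $N\ge1$. Suppose that $\partial_x^\alpha\sigma=0$ on $\Gamma^+$ for
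$|\alpha|\le2N-2$ and large $|x|$. Then $\sigma$ is $l$-admissible for
$0<l<\min\{N,(n-1)/2\}$.
\end{cor}

\begin{proof}
Let $|\alpha|=k<N$, and let $t$ be large. The point
$(-t\nabla h(\eta'),t;\eta',h(\eta'))$ lies on $\Gamma^+$, and
$H(\eta,\eta')-\nabla h(\eta')=O(|\eta-\eta'|)$. So the bracket in \eqref{P} is
$O(|\eta-\eta'|^{2N-1-k})$. As $2N-1-k>k$, we get $P_k(t)=0$. Hence the functions
$M_{k\beta}$ are bounded, and (i) and (ii) hold.
\end{proof}

The bound $l<N$ is optimal. For $L=-\Delta$, let
$\sigma=\big|x/|x|-\xi/|\xi|\big|^{2N}$ for $|x|\ge1$. On $\Gamma^+$ its derivatives of
order less than $2N$ vanish, but $\Delta_x^N\sigma$ does not. By Theorem \ref{quad} it is
not admissible for any $l\ge N$. Likewise, the symbol $\omega_{12}$ of the introduction
vanishes on $\Gamma$ and is not admissible for any $l\ge1$.

Next we show that Theorem \ref{main} covers the natural range of $l$.

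\begin{prop}\label{range}
Let $\sigma\sim|\xi|^0$ be $l$-admissible. If $l\le0$, then $\sigma=0$. If
$l\ge(n-1)/2$, then $\sup_{|\xi|=1}|\sigma(x,\xi)|\to0$ as $|x|\to\infty$.
\end{prop}

\begin{proof}
Let $l\le0$, $|\omega|=1$ and $\widehat v_0\in C_0^\infty$. We take
$v=e^{i\mu\omega\cdot x}v_0$ and $\lambda=a(\mu\omega)$. As $\mu\to\infty$, the function
$\mu(a(\omega+\xi/\mu)-a(\omega))$ tends to $\nabla a(\omega)\cdot\xi$, locally uniformly
with all derivatives. By \eqref{time},
\[
e^{-i\mu\omega\cdot x}\sigma(X,D)K_\lambda v(x)\to
i\sigma(x,\omega)\int_0^\infty v_0(x-s\nabla a(\omega))\,ds
\]
for each $x$. By Fatou's lemma, the $L^2_{l-1/2}$ norm of the limit is at most
$C\n{v_0}_{1/2}$. This bound extends to $v_0\in\cS$ by density, and then to smooth
positive $v_0$ by monotone convergence. Now let
\[
v_0(x)=e^{-|x^\perp|^2}\jp{x}^{-1}/\log(1+\jp{x}),
\]
where $x^\perp$ is the component of $x$ orthogonal to $\nabla a(\omega)$. Then
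$v_0\in L^2_{1/2}$, and the integral diverges for every $x$. Hence $\sigma(\cdot,\omega)=0$.

Let $l\ge(n-1)/2$ and $Y\in C^\infty(S^{n-1})$. We write $\xi=r\omega$ with $|\omega|=1$.
We use the estimate with $\lambda=0$, $\widehat v=\rho$ and
$\bar\tau=a(\omega)\omega^\gamma Y(\omega)$, where $|\gamma|=n-1$. It shows that
\[
u_\gamma(x)=\int_{S^{n-1}}\int_0^\infty e^{irx\cdot\omega}\sigma(x,\omega)
\omega^\gamma Y(\omega)\rho(r)r^{n-2}\,dr\,d\omega
\]
belongs to $L^2_{l-1/2}$. In the sum $\sum_\gamma\frac{(n-1)!}{\gamma!}x^\gamma u_\gamma$
there appears the factor
$(x\cdot\omega)^{n-1}e^{irx\cdot\omega}=D_r^{n-1}e^{irx\cdot\omega}$. We integrate by parts
$n-1$ times in $r$. The only boundary term is a non-zero constant times
\[
\sigma_Y(x)=\int_{S^{n-1}}\sigma(x,\omega)Y(\omega)\,d\omega.
\]
The remaining integral decays rapidly in $x$, since
$\partial_r^{n-1}(\rho(r)r^{n-2})\in C_0^\infty(0,\infty)$. Hence
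$\jp{x}^{1-n}\sigma_Y\in L^2_{l-1/2}$, and so $\int\jp{x}^{-n}|\sigma_Y|^2dx<\infty$. As
$|\nabla\sigma_Y|\le C\jp{x}^{-1}$, it follows that $\sigma_Y(x)\to0$. Since $Y$ is arbitrary
and the functions $\sigma(x,\cdot)$ are bounded in $C^1(S^{n-1})$, they tend to zero
uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quad}]
By Proposition \ref{range} we may assume $0<l<(n-1)/2$. Let $N$ be the least integer
greater than $l$. Homogeneity in $x$ gives $P_k(t)=t^{-k}P_k(1)$. So (i) and (ii) hold if
and only if $P_k=0$ for all $k<N$, in all patches and for all $\lambda$.

Fix a patch $Q$, and take $\chi$ as in \eqref{factor} with $\chi=1$ near $Q$. We show that
this vanishing in $Q$, and also \eqref{jets} for $\xi\in Q$, are each equivalent to the
finiteness of
\[
I(\varphi)=\int_0^\infty\n{\sigma(X,D)e^{-isL}\varphi}_{N-1}^2ds
=\frac1{2\pi}\int_\R\n{\sigma(X,D)R(\lambda+i0)\varphi}_{N-1}^2d\lambda
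\]
for all $\varphi\in\cS_0$ with $\widehat\varphi$ supported in the interior of $Q$. The
equality is Plancherel's theorem in $s$.

We start with the second integral, whose integrand is $O(\lambda^{-2})$ for large
$|\lambda|$. We have $R(\lambda+i0)\varphi=Sv$ with $\widehat v=\widehat\varphi/q$. We apply
Proposition \ref{model} to $\sigma\chi$, with $N-1/2$ in place of $l$. It shows that the
integrand is finite if and only if $P_kG=0$ for all $k<N$, and that it is then bounded
uniformly in $\lambda$. Thus $I(\varphi)<\infty$ if these $P_k$ vanish. Conversely, if
$I(\varphi)<\infty$, then $P_kG=0$ for almost every $\lambda$, and by continuity for every
$\lambda$. Varying $\varphi$, we get $P_k=0$.

We turn to the first integral. Let $\sigma_\infty$ be the homogeneous extension of
$\sigma$ to $x\ne0$. Let $\Phi\in C_0^\infty(\R^n\setminus0)$ equal $1$ near $\nabla a(Q)$,
and put $\sigma_1=\Phi(x)\sigma_\infty(x,\xi)\chi(\xi)$. By non-stationary phase,
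$(1-\Phi(x/s))\sigma(X,D)e^{-isL}\varphi$ decays rapidly in $s+|x|$. Hence
$I(\varphi)<\infty$ if and only if
\begin{equation}\label{conj}
\int_1^\infty s^{2N-2}\n{e^{isL}\sigma_1(X/s,D)e^{-isL}\varphi}_{L^2}^2\,ds<\infty.
\end{equation}
Since $a(\xi+\zeta)-a(\xi)=\nabla a(\xi)\cdot\zeta+a(\zeta)$, the operator in \eqref{conj}
has the symbol $F(1/s,x/s,\xi)$, where
\[
F(\varepsilon,z,\xi)=(e^{i\varepsilon a(D_x)}\sigma_1)(z+\nabla a(\xi),\xi).
\]
For $0\le\varepsilon\le1$ all derivatives of $F$ are bounded. By Taylor's formula and
Lemma \ref{CV}, the function in \eqref{conj} equals
$\sum_{k<N}s^{-k}C_k(X,D)\varphi+O(s^{-N})$ in $L^2$, where
\[
C_k(x,\xi)=\sum_{j+|\beta|=k}\frac{i^j}{j!\,\beta!}\,x^\beta
\big(\partial_x^\beta a(D_x)^j\sigma_\infty\big)(\nabla a(\xi),\xi)\qquad(\xi\in Q).
\]
So \eqref{conj} holds for all our $\varphi$ exactly when $C_k(x,\xi)=0$ for $\xi\in Q$ and
$k<N$. By homogeneity, this is \eqref{jets} for $\xi\in Q$.
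\end{proof}

Finally we show that integer values of $l$ do require a separate condition.

\begin{prop}\label{integer}
Let $L=-\Delta$, $n\ge4$ and $l=1$. There is a symbol $\sigma\sim|\xi|^0$ which satisfies
the bound in {\rm(i)} for both $k=0$ and $k=1$, but is not $1$-admissible.
\end{prop}

\begin{proof}
For $\omega\in S^{n-1}$ put $z=(\omega_1,\omega_2)$. Let $\phi$ be a cutoff to a small
neighbourhood of $e_n=(0,\dots,0,1)$, equal to $1$ near $e_n$, and set
\[
w(\omega)=\phi(\omega)^2|z|^{-2}\big|\log|z|\big|^{-3/2}.
\]
A partition of unity in $|z|$ gives $w=\sum_iw_i^2$ for $z\ne0$, with smooth $w_i$. Replace
$w_i$ by $N_i$ copies of $N_i^{-1/2}w_i$, where $N_i$ is so large that the $C^i$ norm of this
function is at most $1$. We obtain $w=\sum_{j\ge1}q_j^2$, with $\{q_j\}$ bounded in
$C^\infty(S^{n-1})$. With $0\ne\phi_0\in C_0^\infty(1,2)$ we define
\[
\sigma(x,\xi)=\Big|\frac x{|x|}-\frac\xi{|\xi|}\Big|^2
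\sum_{j\ge1}\phi_0(4^{-j}|x|)\,q_j(\xi/|\xi|).
\]
The first factor vanishes to second order on $\Gamma^+$. Hence $P_0=0$, and $P_1$ is
multiplication by
\[
p_{10}=t^{-1}c(\xi)\sum_j\phi_0(4^{-j}t|\xi|/\xi_n)\,q_j(\xi/|\xi|),
\]
where $c$ is smooth in each patch. In the standard coordinates at $\xi=e_n$ we have
$H(0,\eta')=-\eta'/2+O(|\eta'|^3)$, and \eqref{P} gives $c(e_n)=-id$. Thus $M_{10}\le Cw$
everywhere, and $M_{10}\approx w$ near $e_n$.

Since $|z|^{-2}|\log|z||^{-3/2}$ is integrable near $0$ in $\R^2$, we have
$\int_{B\cap\Omega_\lambda}M_{10}\le Cr^{d-2}$, which is the required bound. Now take
$\lambda=1$ in a patch at $e_n$, so that $z=(\eta_1,\eta_2)$. For a small fixed $\delta$, let
\[
G_\varepsilon(\eta)=\rho(\eta/\delta)\min\{1,\log|z|/\log\varepsilon\}.
\]
As $\varepsilon\to0$ we have $\n{G_\varepsilon}_{H^1}^2\le C|\log\varepsilon|^{-1}$, whereas
$\int M_{10}G_\varepsilon^2\ge c|\log\varepsilon|^{-1/2}$. After mollifying $G_\varepsilon$, we
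see that (ii) fails.
\end{proof}

\section{The critical weight and smoothing estimates}\label{S5}

For $l\le0$, Proposition \ref{range} shows that we must impose a condition on $\tau$ too.

\begin{thm}\label{pair}
Let $\sigma\sim|\xi|^\theta$ and $\tau\sim|\xi|^{m-1-\theta}$.
\begin{itemize}
\item[(1)] If $\sigma=0$ on $\Gamma^+$ and $\tau=0$ on $\Gamma^-$ for large $|x|$, then
\eqref{E} holds for $|l|<\min\{1,(n-1)/2\}$.
\item[(2)] If $\sigma$ and $\tau$ both satisfy the integral condition {\rm(a)} of
Theorem \ref{crit}, then \eqref{E} holds for $l=0$.
\end{itemize}
\end{thm}

\begin{proof}
We normalise $\sigma,\tau\sim|\xi|^0$ and put $K^\pm=|D|^{m-1}R(\lambda\pm i0)$. We write
$\sigma K^\pm\tau^*$ for the corresponding operators. The adjoint of $\sigma K^+\tau^*$ is
$\tau K^-\sigma^*$. In part (1), Theorem \ref{small} gives the case $l>0$. The same theorem
for $-a$ gives the case $l<0$ by duality, and $l=0$ follows by interpolation.

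We prove (2). In this proof, ``bounded'' means bounded from $L^2_{1/2}$ to $L^2_{-1/2}$,
uniformly in $\lambda$. Using a conic partition of unity $\sum\chi_j(\xi)^2=1$, we may assume
that $\sigma$ and $\tau$ are supported, in $\xi$, inside a narrow convex cone $V$ on which
$\partial_na>|\nabla_\eta a|$. Put
\[
\tilde\sigma(t,\xi)=\sigma(t\nabla a(\xi)/\partial_na(\xi),\xi),\qquad
\sigma_0(x,\xi)=\rho(y/\jp{t})\,\tilde\sigma(t,\xi),\qquad\sigma_1=\sigma-\sigma_0.
\]
We define $\tilde\tau,\tau_0,\tau_1$ in the same way. Then $\sigma_0,\tau_0\sim|\xi|^0$, and
$\sigma_1,\tau_1$ vanish on $\Gamma$. By (1), $\sigma_1K^\pm\tau_1^*$ is bounded.

Next we treat $\sigma_0K^+\tau_0^*$. Let $F$ range over a bounded subset of
$C_0^\infty(V\setminus0)$. If $sz_n\le0$, then $|z-s\nabla a|\ge c(|z|+|s|)$ on $\supp F$. Hence
$\int e^{iz\cdot\xi+is(\lambda-a)}F\,d\xi$ decays rapidly in $|z|+|s|$ there. By \eqref{time},
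\[
\int\frac{e^{iz\cdot\xi}F(\xi)}{a(\xi)-\lambda-i0}\,d\xi
=2\pi i\,\mathbf 1_{z_n>0}\int_{a=\lambda}e^{iz\cdot\xi}F(\xi)\frac{d\eta}{\partial_na}
+O(\jp{z}^{-n}),
\]
uniformly in $\lambda$. Here $V\cap\{a=\lambda\}$ is regarded as a graph over $\eta$.

We apply this, after scaling, to the dyadic pieces of the kernel of $\sigma_0K^+\tau_0^*$,
with $z=x-x'$. The errors add up to at most
\[
C\sum_\mu\mu^{n-1}\jp{\mu z}^{-n}\le C|z|^{1-n}.
\]
They define a bounded operator, because the kernel $|x|^{-1/2}|x-x'|^{1-n}|x'|^{-1/2}$ is
bounded on $L^2(\R^n)$ by the theorem of Stein and Weiss \cite{SW}. Apart from the cutoffs
$\rho(y/\jp{t})$ on either side, the main term is a Fourier multiplier in $y$. For each
$\eta$ it is an integral operator in $t$, with kernel at most
$C|\tilde\sigma(t,\xi)||\tilde\tau(t',\xi)|$, where $\xi$ is the point of the graph over $\eta$.
By (a), this kernel times $\jp{t}^{-1/2}\jp{t'}^{-1/2}$ has uniformly bounded Hilbert--Schmidt
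norm. Plancherel's theorem in $y$ now shows that $\sigma_0K^+\tau_0^*$ is bounded.

For the mixed term $\sigma_0K^+\tau_1^*$, we use a partition of unity in $t$ to write
$\sigma_0=\sigma_++\sigma_-$, where $\sigma_\pm=0$ for $\mp t\ge1$. Then
\[
\sigma_0K^+\tau_1^*=\sigma_-K^+\tau_1^*+\sigma_+K^-\tau_1^*+\sigma_+(K^+-K^-)\tau_1^*.
\]
The first two terms are bounded by (1), applied to $a$ and to $-a$. The argument just given
shows that $\sigma_+K^+\sigma_+^*$ is bounded, and $\tau_1K^+\tau_1^*$ is bounded by (1). The form
$(K^+-K^-)/i$ is non-negative, so the third term is bounded by the Cauchy--Schwarz inequality.
The remaining term $\sigma_1K^+\tau_0^*$ is the adjoint of $\tau_0K^-\sigma_1^*$, which is treated
in the same way with the signs reversed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
By Theorem \ref{pair}, (a) implies (b). That (b) implies (c) is Kato's argument \cite{K}, which
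we recall. Put $A=\jp{x}^{-1/2}\sigma(X,D)$. Taking the imaginary part in (b), we get
\[
\int_{a=\lambda}|\widehat{A^*w}|^2\frac{dS}{|\nabla a|}\le C\n{w}_{L^2}^2.
\]
For $F\in\cS(\R^{1+n})$ set $F_\lambda=\int e^{is\lambda}F(s)\,ds$. The coarea formula and
Plancherel's theorem give
\[
\Big\|\int e^{isL}A^*F(s)\,ds\Big\|_{L^2}^2
=(2\pi)^{-n}\int_\R\int_{a=\lambda}|\widehat{A^*F_\lambda}|^2\frac{dS}{|\nabla a|}\,d\lambda
\le C\n{F}_{L^2}^2,
\]
which is the dual of (c).

Finally assume (c). We take $\varphi=e^{i\mu\omega\cdot x}\varphi_0$, where $|\omega|=1$ and
$\widehat\varphi_0\in C_0^\infty$, and substitute $s=\mu^{1-m}r$. As $\mu\to\infty$,
\[
\mu^{(1-m)/2}|Ae^{-isL}\varphi(x)|\to
\jp{x}^{-1/2}|\sigma(x,\omega)|\,|\varphi_0(x-r\nabla a(\omega))|
\]
for each $r$ and $x$. By Fatou's lemma, for every $T>0$,
\[
\int|\varphi_0(x)|^2\int_{-T}^T
\frac{|\sigma(x+r\nabla a(\omega),\omega)|^2}{\jp{x+r\nabla a(\omega)}}\,dr\,dx
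\le C\n{\varphi_0}_{L^2}^2,
\]
with $C$ independent of $T$ and $\omega$. We let $|\varphi_0|^2$ concentrate at the origin, and
then let $T\to\infty$. This gives (a).
\end{proof}

\end{document}
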